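\documentclass[10pt,english]{smfart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,url,smfthm}

\title[Acyclic varieties and the specialisation index]{Acyclic varieties and the specialisation index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\isp}{\iota_{\mathrm{sp}}}

\begin{document}
\maketitle

\begin{abstract} Let $K$ be the fraction field of an excellent Henselian discrete valuation ring with algebraically closed residue field. For $K = \mathbf{C}(\!(t)\!)$, Kesteloot and Nicaise proved that smooth, proper $K$-varieties with trivial coherent cohomology have specialisation index $1$. We show that this fails for every $K$ of positive residue characteristic, already for surfaces. In mixed characteristic, we prove moreover that such varieties can have index $1$ and arbitrarily large specialisation index.
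\end{abstract}

\section{Introduction}

\subsection{Context} Let $R$ be an excellent Henselian discrete valuation ring, with fraction field $K$, uniformiser $\pi$ and algebraically closed residue field of characteristic $p \geq 0$. We call a variety $X$ over a field \emph{acyclic} if it is smooth, projective and geometrically integral, and if $H^i(X,\cO_X) = 0$ for all $i > 0$. In characteristic $0$, this class contains the smooth, projective, rationally connected varieties, for which the $C_1$ conjecture predicts a $K$-point. Acyclicity alone does not force such a point: Lafon \cite{La} found an Enriques surface over $\mathbf{C}(\!(t)\!)$ without one. It does constrain the degrees of the closed points, in two ways.

The first concerns the \emph{index} $\iota(X)$, the greatest common divisor of these degrees. Esnault--Levine--Wittenberg \cite{ELW} prove that the prime-to-$p$ part of $\iota(X)$ divides $\chi(X,\cO_X)$, and that $\iota(X)$ itself does so if $X$ has a proper, regular model; see also \cite[Theorem 39, Lemma 40]{Ko2}. Smooth, projective surfaces have such models by Cossart--Piltant \cite[Theorem 1.1]{CP}. Acyclic surfaces therefore have index $1$, for every $p$. Gambardella--Kartas \cite{GK} recently obtained an analogous divisibility over tame valued fields with divisible value group.

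The second concerns the \emph{specialisation index} of Kesteloot--Nicaise \cite{KN},
$$\isp(X) = \sup_{\cX}\ \min_{x}\ \gcd\,\{\deg a : a \text{ a closed point of } X \text{ specialising to } x\}.$$
Here $\cX$ runs over the proper, flat models of $X$, and $x$ over the closed points of $\cX$. This invariant can detect the absence of rational points when the index does not. The main theorem of \cite{KN} says that acyclic varieties over $\mathbf{C}(\!(t)\!)$ satisfy $\isp(X) = 1$. As a consequence, they have points over $\mathbf{C}(\!(t^{1/d})\!)$ for all sufficiently large $d$.

\subsection{Question} From now on, let $p > 0$; the basic example is $K = \mathbf{Q}_p^{\mathrm{nr}}$. Does every acyclic $K$-variety have specialisation index $1$? If not, is $\isp(X)$ at least bounded on the class of acyclic $K$-varieties?

To our knowledge, the first question has not been decided for any $p > 0$. The results on the index suggest that the only difficulty might be resolution of singularities, in which case surfaces would behave as they do over $\mathbf{C}(\!(t)\!)$. We will see that they do not.

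\subsection{Results} Let $\ell$ be the smallest prime different from $p$, so that $\ell = 3$ if $p = 2$, and $\ell = 2$ otherwise. Our first theorem (proven in \S\ref{section3} and \S\ref{section4}) answers the first question for every $K$, of mixed or equal characteristic.

\begin{theo} \label{surfaces} There exists an acyclic surface $X$ over $K$ with $\isp(X) \geq 2$, on which the degree of every closed point is divisible by $\ell$ or by $p$. \end{theo}

In particular, $X$ has a zero-cycle of degree $1$, but no point over any extension of large prime degree. The surface is an Enriques surface if $p = 2$, and an elliptic surface if $p$ is odd.

Our second theorem (proven in \S\ref{section5}) answers the second question in mixed characteristic.

\begin{theo} \label{unbounded} Assume that $K$ has characteristic $0$, and let $N \geq 1$. There exists an acyclic $K$-variety $X$ with the following properties: \begin{itemize} \item[(a)] the degree of every closed point is divisible by $\ell^a p^{N-a}$ for some $0 \leq a \leq N$; \item[(b)] $\iota(X) = 1$ and $\isp(X) \geq 2^N$. \end{itemize} \end{theo}

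Geometrically, our surfaces are of classical types. The Enriques surfaces are quotients of intersections of three quadrics, a construction extended to characteristic $2$ by Bombieri--Mumford \cite[\S 3]{BM}. The elliptic surfaces come from quotients of products of curves, as do many of the examples of Katsura--Ueno \cite{KU}. The point is to choose the equations so that a solution makes some principal unit very close to a $p$-th power. In residue characteristic $p$, this imposes a divisibility condition on the value group.

\subsection{Structure of the paper} In \S\ref{section2}, we bound $\isp(X)$ from below in terms of valuations of the function field of $X$. The surfaces are constructed in \S\ref{section3} for $p = 2$ and in \S\ref{section4} for odd $p$. Both constructions work over any extension of $K$, with an arbitrary non-zero element in the role of $\pi$. This allows us to iterate them in \S\ref{section5}.

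\subsection{Notation and conventions} A \emph{valuation} of a field $L \supset K$ always means a Krull valuation $v$, of any rank, whose ring $\cO_L$ dominates $R$. It is written additively. We denote its value group by $\Gamma_L$ and its maximal ideal by $\mathfrak{m}_L$. Torsors are taken in the fppf topology.

We will use the following facts without comment. The quotient of a smooth, quasi-projective scheme by a free action of a finite group scheme is smooth. If a finite, linearly reductive group scheme $G$ acts on a projective scheme $Y$ over a field, then $H^i(Y/G,\cO) = H^i(Y,\cO)^G$. This applies to $\mu_p$ in every characteristic.

\section{A valuative criterion} \label{section2}

Let $X$ be a smooth, projective, geometrically integral $K$-variety, and let $\Sigma$ be a finite set of positive integers.

\begin{defi} We say that $X$ is \emph{of type $\Sigma$} if, for every valuation $v$ of $K(X)$, we have $v(\pi) \in m\Gamma_{K(X)}$ for some $m \in \Sigma$. \end{defi}

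\begin{lemm} \label{lemm:points} Assume that $X$ is of type $\Sigma$. Let $L \supset K$ be a field with $X(L) \neq \emptyset$, and let $v$ be a valuation of $L$. Then $v(\pi) \in m\Gamma_L$ for some $m \in \Sigma$. \end{lemm}

\begin{proof} Regular parameters at an $L$-point of $X_L$ give an embedding of $K(X)$ into $L(\!(x_1)\!)\cdots(\!(x_d)\!)$. The valuation $v$ extends to this field, with value group $\mathbf{Z}^d \oplus \Gamma_L$ ordered lexicographically. Restricting to $K(X)$, we find that $(0,v(\pi))$ is divisible by some $m \in \Sigma$ in this group. \end{proof}

The next proof uses the standard description of the local rings of a Zariski--Riemann space, for which we refer to \cite{FK}; we include the short argument.

\begin{prop} \label{prop:model} Assume that $X$ is of type $\Sigma$. \begin{itemize} \item[(1)] There is a projective, flat model $\cX$ of $X$ such that, at every point $x$ of the special fibre, $\pi = uf^m$ for some $u \in \cO_{\cX,x}^\times$, $f \in \cO_{\cX,x}$ and $m \in \Sigma$. \item[(2)] The degree of every closed point of $X$ is divisible by an element of $\Sigma$, and $\isp(X) \geq \min \Sigma$. \end{itemize} \end{prop}

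\begin{proof} The projective, flat models of $X$ form a cofiltered system. For such a model $\cX$, let $Z_\cX$ be the set of points of the special fibre at which the condition in (1) fails. This set is closed, hence compact and Hausdorff in the constructible topology, and a morphism of models $\cX' \to \cX$ maps $Z_{\cX'}$ into $Z_\cX$. Suppose that no $Z_\cX$ is empty. Then there is a compatible system of points $x_\cX \in Z_\cX$. Let $A \subset K(X)$ be the union of their local rings. This is a local domain whose maximal ideal contains $\pi$.

A finitely generated ideal of $A$ containing some $\pi^n$ comes from a coherent ideal containing $\pi^n$ on some model. The blow-up of this ideal is again a model, so the given ideal of $A$ is principal. Since $A$ is local, it is then generated by one member of any generating set.

Put $J = \bigcap_n \pi^n A$. If $a \notin \pi^n A$, then $(a,\pi^n) = (a)$. Hence $A \setminus J$ is the set of divisors of powers of $\pi$. This set is closed under multiplication, and any two of its elements are comparable for divisibility. It follows that $A/J$ is a valuation ring which dominates $R$. Its fraction field $L$ satisfies $X(L) \neq \emptyset$. By Lemma \ref{lemm:points}, there exist $u \in A^\times$, $f \in A$ and $m \in \Sigma$ with $\pi - uf^m \in J \subset \pi^2 A$. Thus $\pi$ is a unit times $f^m$ in $A$. This relation already holds in the local ring of some $x_\cX$, which is a contradiction. We have proven (1).

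Let $a$ be a closed point of $X$ which specialises to $x$, and write $\pi = uf^m$ as in (1). Then $m$ divides the ramification index of $K(a)/K$. As $K$ is Henselian, $m$ divides $\deg a$. Since $m$ depends only on $x$, we obtain (2). \end{proof}

The following statement will be proven in the next two sections.

\begin{prop} \label{prop:key} Let $F$ be a field extension of $K$, and let $s \in F^\times$. There exists an acyclic surface $X_s$ over $F$ such that, for every valuation $v$ of $L = F(X_s)$,
$$0 < v(s) \leq v(\pi) \quad \Longrightarrow \quad v(s) \in \ell\,\Gamma_L \cup p\,\Gamma_L.$$ \end{prop}

For $F = K$ and $s = \pi$, it yields an acyclic surface of type $\{\ell,p\}$. Together with Proposition \ref{prop:model}.(2), this implies Theorem \ref{surfaces}.

\section{Enriques surfaces in residue characteristic $2$} \label{section3}

In this section, $p = 2$ and $\ell = 3$. Fix $F$ and $s$ as in Proposition \ref{prop:key}, and put $A = F[\varpi]/(\varpi^3 - s)$. We use coordinates with respect to the basis $1,\varpi,\varpi^2$, so that a quadratic map $A \to A$ is a triple of ternary quadratic forms. Given two such triples $P_1$ and $P_2$ with coefficients in $R$, define
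$$Q_1(x) = x^2 + \pi^2 P_1(x) \quad \text{and} \quad Q_2(z) = (1 + \varpi)z^2 + \pi^2 P_2(z).$$
The equation $Q_1(x) = Q_2(z)$ defines an intersection $Y$ of three quadrics in $\mathbf{P}^5_F$. We let $\mu_2$ act with weight $0$ on $x$ and weight $1$ on $z$, and we put $X_s = Y/\mu_2$.

\begin{lemm} \label{lemm:enriques} One can choose $P_1$ and $P_2$ such that $Y$ is disjoint from the planes $x = 0$ and $z = 0$, and such that $X_s$ is an acyclic surface. \end{lemm}

\begin{proof} The twelve monomials $x_ix_j$ and $z_iz_j$ generate the invariants of even degree. They therefore embed $W = \mathbf{P}^5_F/\mu_2$ into $\mathbf{P}^{11}_F$, and $X_s$ is the intersection of $W$ with three hyperplanes. The action is free outside the two planes, so $W$ is smooth outside their images, which are surfaces. A general linear section of $W$ of codimension $3$ misses these surfaces, and is a smooth surface by Bertini's theorem. Since $R$ is infinite, the triples of hyperplanes obtained by varying $P_1$ and $P_2$ are Zariski dense. We may thus assume that $X_s$ is such a section.

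Then $Y$ is a complete intersection. Its Koszul resolution is $\mu_2$-equivariant and gives
$$H^0(Y,\cO) = F, \qquad H^1(Y,\cO) = 0, \qquad H^2(Y,\cO) \cong H^5(\mathbf{P}^5_F,\cO(-6)).$$
The last space is spanned by $(x_0x_1x_2z_0z_1z_2)^{-1}$, which has odd weight. Taking invariants, we see that $X_s$ is geometrically connected and has no higher cohomology. \end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $p = 2$] Take $X_s$ as in Lemma \ref{lemm:enriques}. Let $v$ be a valuation of $L = F(X_s)$ with $0 < v(s) \leq v(\pi)$, and assume that $v(s) \notin 3\Gamma_L$. Then $L' = A \otimes_F L$ is a cubic field extension of $L$, to which $v$ extends with $[\Gamma_{L'} : \Gamma_L] = 3$. In the decomposition
\begin{equation} \label{eq:decomposition} L' = L \oplus L\varpi \oplus L\varpi^2, \end{equation}
the three summands have values in different cosets of $\Gamma_L$. The value of an element is therefore the minimum of the values of its components.

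In particular, the coordinates of any $x \in L'$ have value at least $v(x) - 2v(\varpi)$. Since $v(\pi) \geq 3v(\varpi)$, we get
\begin{equation} \label{eq:small} v(\pi^2 P_i(x)) \geq 6v(\varpi) + 2v(x) - 4v(\varpi) = 2v(x) + 2v(\varpi). \end{equation}
Hence $Q_1$ and $Q_2$ do not vanish on $L' \setminus \{0\}$.

The two projections $Y \to \mathbf{P}^2_F$ factor through $X_s$. Represent the images of the generic point by non-zero elements $x,z \in L'$. The vectors $Q_1(x)$ and $Q_2(z)$ are proportional, say $Q_1(x) = d\,Q_2(z)$ with $d \in L^\times$. Setting $u = x/z$ and using (\ref{eq:small}), we obtain
\begin{equation} \label{eq:square} u^2 = d\,(1 + \varpi + \delta), \qquad v(\delta) > v(\varpi). \end{equation}
Thus $2v(u) \in \Gamma_L$, and so $v(u) \in \Gamma_L$. The first component of $u$ in (\ref{eq:decomposition}) therefore has strictly smaller value than the other two. After dividing $u$ by this component and adjusting $d$, we have
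$$u = 1 + a + b, \qquad a \in L\varpi \cap \mathfrak{m}_{L'}, \qquad b \in L\varpi^2 \cap \mathfrak{m}_{L'}, \qquad v(d) = 0.$$
Comparing the components in $L\varpi$ of the two sides of (\ref{eq:square}) gives $v(2a + b^2) = v(\varpi)$. Since the residue characteristic is $2$, we have $v(2a) > v(\pi) > v(\varpi)$. It follows that $2v(b) = v(\varpi)$. But $b^3 \in L$, so that $v(s) = 2v(b^3) \in 2\Gamma_L$. \end{proof}

\section{Elliptic surfaces in odd residue characteristic} \label{section4}

In this section, $p = 2n + 1$ is odd and $\ell = 2$. If $K$ has characteristic $0$, we fix a primitive $p$-th root of unity $\zeta$ in an algebraic closure, and put $\lambda = \zeta - 1$. If $K$ has characteristic $p$, we put $\zeta = 1$ and $\lambda = \pi$. In both cases, $p\,v(\lambda) > v(\pi)$ for every valuation $v$ of a field containing $K(\zeta)$.

We begin with the elliptic curve of which the fibres will be forms.

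\begin{lemm} \label{lemm:curve} There exist an elliptic curve $E$ over $K$, a subgroup scheme $G \subset E$ and an isomorphism $G_{K(\zeta)} \cong \mu_p$ with the following property. Let $L$ be a field containing $K(\zeta)$, let $v$ be a valuation of $L$, and let $g \in L^\times$ satisfy $0 < v(g - 1) < p\,v(\lambda)$. If the class of $g$ in $L^\times/L^{\times p} = H^1(L,G)$ maps to zero in $H^1(L,E)$, then $v(g - 1) \in p\Gamma_L$.

If $K$ has characteristic $0$, one can take $G \cong \mathbf{Z}/p\mathbf{Z}$. \end{lemm}

\begin{proof} We will take $G \subset E$ to be the generic fibre of a finite flat subgroup $\mathcal{G}$ of an elliptic curve $\mathcal{E}$ over $R$. If the class of $g$ dies in $H^1(L,E)$, it is the class of the fibre of $E \to E/G$ over an $L$-point. This point extends to an $\cO_L$-point of $\mathcal{E}/\mathcal{G}$ by properness. Hence the class of $g$ comes from a $\mathcal{G}$-torsor over $\cO_L$.

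Assume that $K$ has characteristic $0$. Take an elliptic curve $\mathcal{E}_1$ over $R$ with ordinary special fibre, and let $\mathcal{H}$ be the identity component of $\mathcal{E}_1[p]$. Put $\mathcal{E} = \mathcal{E}_1/\mathcal{H}$ and $\mathcal{G} = \mathcal{E}_1[p]/\mathcal{H}$. The group $\mathcal{G}$ is \'etale of order $p$, hence constant. Strict Henselisation does not change $\Gamma_L$ and trivialises the torsor, so we may assume that $g = h^p$. Then $g - 1 = \prod_i (h - \zeta^i)$. If $v(h - 1) \geq v(\lambda)$, this gives $v(g - 1) \geq p\,v(\lambda)$, which is excluded. Hence all factors have value $v(h - 1)$, and $v(g - 1) = p\,v(h - 1)$.

Assume that $K$ has characteristic $p$. Choose a supersingular Legendre parameter $\theta \in \overline{\mathbf{F}}_p \subset R$, and let $\mathcal{E}$ be the Legendre curve with parameter $\theta + \pi^{p(p-1)}$. Its Hasse invariant is non-zero, and its $\pi$-adic order is a positive multiple of $p(p-1)$. We can thus write it as $\beta^{p-1}$, with $0 \neq \beta \in \pi^p R$. Let $\mathcal{G}$ be the kernel of Frobenius on $\mathcal{E}$. Its Cartier dual is the kernel of $x \mapsto x^p - \beta^{p-1}x$ on $\mathbf{G}_a$ (compare \cite{TO}). The section $x = \beta$ is a homomorphism $\mathcal{G} \to \mu_p$, which is an isomorphism over $K$ and is trivial modulo $\beta$.

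Pushing the torsor forward, we find a $\mu_p$-torsor over the local ring $\cO_L$ which is trivial modulo $\beta$. Therefore $g \in h^p(1 + \beta\cO_L)$ for some $h \in L^\times$. As $g$ is a unit, $v(g - h^p) \geq p\,v(\pi) > v(g - 1)$. We conclude that $v(g - 1) = v(h^p - 1) = p\,v(h - 1)$. \end{proof}

Fix $F$ and $s$ as in Proposition \ref{prop:key}. Let $C = \mathbf{P}^1_F$, with coordinate $w$, and let $\tau$ be the involution $w \mapsto \overline{w} = s/w$. Put
$$c = \frac{w^p}{s\,(w^p + s^p w + s^n)} \qquad \text{and} \qquad \overline{c} = \tau^* c.$$
The term $s^p w$ serves only to make the denominator separable in characteristic $p$.

\begin{lemm} \label{lemm:function} Let $F \subset L \subset L'$ be fields with $F(w) \subset L'$ and $w + \overline{w} \in L$. Let $v$ be a valuation of $L'$ such that $v(s) > 0$, $v(s) \notin 2\Gamma_L$ and $v(s) \notin p\Gamma_{L'}$. Then
$$v(c) \geq -v(s), \qquad v(\overline{c}) \geq -v(s), \qquad v(c - \overline{c}) < 0, \qquad v(c - \overline{c}) \notin p\Gamma_{L'}.$$ \end{lemm}

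\begin{proof} The integers $n$ and $n + 1$ are prime to $p$. In particular, $p\,v(w) \neq n\,v(s)$. The value of $s^p w$ exceeds $n\,v(s)$ if $v(w) \geq 0$, and exceeds $p\,v(w)$ otherwise. Hence $w^p + s^p w + s^n$ has value $\min(p\,v(w), n\,v(s))$, and
\begin{equation} \label{eq:value} v(c) = \max\bigl(-v(s),\ p\,v(w) - (n + 1)\,v(s)\bigr). \end{equation}
The same formula holds for $\overline{c}$ and $\overline{w}$. This proves the first two inequalities, and shows that $v(c) \notin p\Gamma_{L'}$.

By symmetry, we may assume that $2v(w) \leq v(s) \leq 2v(\overline{w})$. Then (\ref{eq:value}) gives $v(c) < 0$. It therefore suffices to prove that $v(c - \overline{c}) = v(c)$. Note that $p\,v(\overline{w}) > n\,v(s)$, so that
$$v(\overline{c}) = p\,v(\overline{w}) - (n + 1)\,v(s) > -v(s).$$
If $v(w) < v(\overline{w})$, it follows that $v(c) < v(\overline{c})$, and we are done.

Otherwise $2v(w) = v(s)$, so that $v(w) \notin \Gamma_L$. As $w + \overline{w} \in L$, we must have $v(w + \overline{w}) > v(w)$, i.e.\ $\overline{w}/w \equiv -1$ modulo $\mathfrak{m}_{L'}$. The term $s^n$ dominates both denominators, and hence $\overline{c}/c \equiv (\overline{w}/w)^p \equiv -1$. Since $p \neq 2$, we again get $v(c - \overline{c}) = v(c)$. \end{proof}

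We now attach a $G$-torsor to $c - \overline{c}$. In characteristic $0$, we follow the usual passage from Artin--Schreier classes to Kummer classes, as in \cite{SOS}. Let $\Delta = \mathrm{Gal}(F(\zeta)/F)$, a group of order dividing $p - 1$. Let $\omega \colon \Delta \to \mathbf{F}_p^\times$ be the cyclotomic character, and let $a_\sigma \in \{1,\dots,p - 1\}$ represent $\omega(\sigma)^{-1}$. In characteristic $p$, the group $\Delta$ is trivial and $a_1 = 1$. Put
\begin{equation} \label{eq:g} g = \prod_{\sigma \in \Delta} \left( \frac{1 + \sigma(\lambda)^p\, c}{1 + \sigma(\lambda)^p\, \overline{c}} \right)^{a_\sigma} \in F(\zeta)(w)^\times. \end{equation}
Then $\tau^* g = g^{-1}$, and $\sigma(g) \equiv g^{\omega(\sigma)}$ modulo $p$-th powers for all $\sigma \in \Delta$. The second relation says that the class of $g$ in $H^1(F(\zeta)(w),G)$ is $\Delta$-invariant. As $|\Delta|$ is prime to $p$, this class is the restriction of a unique $\eta \in H^1(F(w),G)$. By uniqueness, $\tau^*\eta = -\eta$.

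\begin{lemm} \label{lemm:cover} The torsor $\eta$ is the generic fibre of a finite flat morphism $D \to C$ with a $G$-action, such that: \begin{itemize} \item[(1)] $D/G = C$; \item[(2)] above each point of $C$, either $D \to C$ is a $G$-torsor, or $D$ is smooth over $F$; \item[(3)] $\tau$ lifts to an involution of $D$ which acts on $G$ by inversion. \end{itemize} \end{lemm}

\begin{proof} In characteristic $0$, let $D$ be the normalisation of $C$ in $\eta$. Then (1) and (2) hold. Since $\tau^*\eta = -\eta$, there is a lift of $\tau$ which inverts $G$. Its square is an element of $\mathbf{Z}/p\mathbf{Z}$ which commutes with the lift, and is therefore trivial.

In characteristic $p$, we have $G = \mu_p$. Let $D$ be the relative spectrum of the $\cO_C$-algebra
$$\sum_{i \in \mathbf{Z}} \cO_C\bigl(\lfloor \tfrac{i}{p}\,\mathrm{div}\,g \rfloor\bigr)\, z^i \ \subset\ F(w)[z]/(z^p - g),$$
graded by $i$ modulo $p$. Then (1) is clear, and $z \mapsto z^{-1}$ gives (3). The cover is a torsor wherever the order of $g$ is divisible by $p$. At any other point, it is obtained by adjoining a $p$-th root of a uniformiser. It thus suffices to check that the zeros and poles of $g$ are separable over $F$. This holds because
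$$1 + \lambda^p c = \frac{(1 + \lambda^p/s)\,w^p + s^p w + s^n}{w^p + s^p w + s^n},$$
where both polynomials have derivative $s^p \neq 0$. \end{proof}

Put $Y = (E \times_K D)/G$, for the diagonal action, which is free. Over the locus where $D \to C$ is a torsor, $Y \to C$ is a torsor under $E$. Elsewhere, $Y$ is a free quotient of a smooth scheme. Hence $Y$ is a smooth, projective surface over $F$.

Inversion on $E$ and the involution of $D$ induce an involution of $Y$, again denoted by $\tau$. Since the characteristic is not $2$, its fixed scheme is smooth. Let $\widetilde{Y} \to Y$ be the blow-up of the isolated fixed points. The fixed scheme on $\widetilde{Y}$ is a smooth divisor, so that
$$X_s = \widetilde{Y}/\langle \tau \rangle$$
is a smooth, projective surface.

\begin{lemm} The surface $X_s$ is acyclic. \end{lemm}

\begin{proof} The translation action of $E$ on $H^\star(E,\cO)$ is trivial, because $E$ is proper and connected. The K\"unneth formula therefore gives
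$$H^\star(Y,\cO) = H^\star(E,\cO) \otimes_K H^\star(D,\cO)^G = H^\star(E,\cO) \otimes_K H^\star(C,\cO) = H^\star(E_F,\cO).$$
The involution acts by $-1$ on $H^1(E_F,\cO)$. Hence $H^\star(X_s,\cO) = H^\star(Y,\cO)^\tau$ is $F$, placed in degree $0$. \end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for odd $p$] Let $v$ be a valuation of $L = F(X_s)$ with $0 < v(s) \leq v(\pi)$. Suppose that $v(s) \notin 2\Gamma_L \cup p\Gamma_L$, and extend $v$ to $L' = F(Y)(\zeta)$. The extension $L'/L$ is a tower of Galois extensions of degrees prime to $p$. Hence $[\Gamma_{L'} : \Gamma_L]$ is prime to $p$, and $v(s) \notin p\Gamma_{L'}$. Since $w + \overline{w} \in L$, Lemma \ref{lemm:function} applies.

As $p\,v(\lambda) > v(s)$, the lemma shows that $\lambda^p c$ and $\lambda^p \overline{c}$ lie in $\mathfrak{m}_{L'}$, and that $\gamma = \lambda^p(c - \overline{c})$ satisfies
$$0 < v(\gamma) < p\,v(\lambda) \qquad \text{and} \qquad v(\gamma) \notin p\Gamma_{L'}.$$
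The unit $\sigma(\lambda)^p/\lambda^p$ has residue $\omega(\sigma)^p = \omega(\sigma)$. By the choice of the exponents $a_\sigma$, each of the $|\Delta|$ factors in (\ref{eq:g}) is thus congruent to $1 + \gamma$ modulo $\gamma\,\mathfrak{m}_{L'}$. It follows that
$$g \equiv 1 + |\Delta|\,\gamma \pmod{\gamma\,\mathfrak{m}_{L'}},$$
and so $v(g - 1) = v(\gamma)$.

On the other hand, the generic fibre of $Y \to C$ is an $E$-torsor whose class is, up to sign, the image of $\eta$. It has an $L'$-point, since $L' \supset F(Y)$. The class of $g$ therefore dies in $H^1(L',E)$. Lemma \ref{lemm:curve} now gives $v(\gamma) \in p\Gamma_{L'}$, a contradiction. \end{proof}

This completes the proof of Proposition \ref{prop:key}, and hence of Theorem \ref{surfaces}.

\section{Unboundedness of the specialisation index} \label{section5}

In this section, $K$ has characteristic $0$ and $p$ is any prime. We need the following case of a theorem of Koll\'ar \cite[Theorem 7.1]{Ko}. If $\varphi \colon X' \to X$ is a surjective morphism of smooth, projective varieties in characteristic $0$, with acyclic generic fibre, then $R\varphi_*\cO_{X'} = \cO_X$. In particular, $X'$ is acyclic if $X$ is.

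\begin{proof}[Proof of Theorem \ref{unbounded}] Put $\Sigma_N = \{\ell^a p^{N-a} : 0 \leq a \leq N\}$, and let $K^t$ be the maximal tamely ramified extension of $K$. We construct by induction an acyclic $K$-variety $X_N$ of type $\Sigma_N$ with $X_N(K^t) \neq \emptyset$. We start from $X_0 = \mathrm{Spec}\,K$.

Assume that $X_N$ is given, and put $F = K(X_N)$. Take a model as in Proposition \ref{prop:model}.(1). Its special fibre is covered by finitely many open subsets $U_1,\dots,U_r$ of the model, such that $\pi = u_j s_j^{m_j}$ on $U_j$, with $u_j$ a unit and $m_j \in \Sigma_N$. Apply Proposition \ref{prop:key} to each $s_j \in F^\times$, and put
$$Z = X_{s_1} \times_F \cdots \times_F X_{s_r}.$$
This is an acyclic $F$-variety by the K\"unneth formula. Hironaka's theorem \cite{Hi} provides a smooth, projective $K$-variety $X_{N+1}$ with a morphism to $X_N$ whose generic fibre is $Z$. It is acyclic by Koll\'ar's theorem.

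Let $v$ be a valuation of $K(X_{N+1})$, with value group $\Gamma$. The centre of $v|_F$ lies in the special fibre of the model, hence in some $U_j$. Then $v(\pi) = m_j\,v(s_j)$, and in particular $0 < v(s_j) \leq v(\pi)$. Proposition \ref{prop:key}, applied to the restriction of $v$ to $F(X_{s_j})$, shows that $v(s_j) \in \ell\Gamma \cup p\Gamma$. Thus $v(\pi)$ is divisible by $\ell m_j$ or by $p m_j$, and $X_{N+1}$ is of type $\Sigma_{N+1}$.

Since $X_N$ is smooth and $K^t$ is Henselian, the non-empty set $X_N(K^t)$ is Zariski dense. Over a general point of this set, the fibre of $X_{N+1} \to X_N$ is a product of acyclic surfaces, defined over a finite tame extension of $K$. Each of them has index $1$, by the results of \cite{ELW} and \cite{CP} recalled in the introduction. Each therefore has a closed point of degree prime to $p$, hence a $K^t$-point. This shows that $X_{N+1}(K^t) \neq \emptyset$, and completes the induction.

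Proposition \ref{prop:model}.(2) gives property (a) for $X_N$, as well as $\isp(X_N) \geq \min \Sigma_N = 2^N$. The index of $X_N$ is prime to $p$, because $X_N(K^t) \neq \emptyset$. By \cite{ELW}, it therefore divides $\chi(X_N,\cO) = 1$. \end{proof}

We end with two remarks.

\begin{rema} For odd $p$, the surface $X_\pi$ of \S\ref{section4} has specialisation index exactly $2$. Indeed, the relation $\tau^* g = g^{-1}$ shows that $g$ takes the value $\pm 1$ at the fixed point $w = \sqrt{\pi}$. This value is a $p$-th power, so the fibre of $Y \to C$ over this point is the trivial torsor. Hence $X_\pi$ has a point of degree $2$. \end{rema}

\begin{rema} Two related questions are not settled here. We have proven Theorem \ref{unbounded} only in mixed characteristic, because the induction uses the theorems of Hironaka and Koll\'ar. Also, all our obstructions vanish over valued fields with $p$-divisible value group. We do not know whether an acyclic $K$-variety can be of type $\Sigma$ for a set $\Sigma$ which contains no power of $p$ (counting $1 = p^0$ as such a power). \end{rema}

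\begin{thebibliography}{xx}

\bibitem{BM}
E. Bombieri \& D. Mumford, \emph{Enriques' classification of surfaces in char.\ $p$, III}. Inventiones Mathematicae 35 (1976), 197--232.

\bibitem{CP}
V. Cossart \& O. Piltant, \emph{Resolution of singularities of arithmetical threefolds}. Journal of Algebra 529 (2019), 268--535.

\bibitem{ELW}
H. Esnault, M. Levine \& O. Wittenberg, \emph{Index of varieties over Henselian fields and Euler characteristic of coherent sheaves}. Journal of Algebraic Geometry 24 (2015), 693--718.

\bibitem{FK}
K. Fujiwara \& F. Kato, \emph{Foundations of rigid geometry I}. EMS Monographs in Mathematics, European Mathematical Society, Z\"urich, 2018.

\bibitem{GK}
F. Gambardella \& K. Kartas, \emph{Transfer principles and the Kato--Kuzumaki conjecture}. arXiv:2603.01815.

\bibitem{Hi}
H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}. Annals of Mathematics 79 (1964), 109--203, 205--326.

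\bibitem{KU}
T. Katsura \& K. Ueno, \emph{On elliptic surfaces in characteristic $p$}. Mathematische Annalen 272 (1985), 291--330.

\bibitem{KN}
L. Kesteloot \& J. Nicaise, \emph{The specialization index of a variety over a discretely valued field}. Proceedings of the American Mathematical Society 145 (2017), 585--599.

\bibitem{Ko}
J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}. Annals of Mathematics 123 (1986), 11--42.

\bibitem{Ko2}
J. Koll\'ar, \emph{Esnault--Levine--Wittenberg indices}. arXiv:1312.3923.

\bibitem{La}
G. Lafon, \emph{Une surface d'Enriques sans point sur $\mathbf{C}(\!(t)\!)$}. Comptes Rendus Math\'ematique 338 (2004), 51--54.

\bibitem{SOS}
T. Sekiguchi, F. Oort \& N. Suwa, \emph{On the deformation of Artin--Schreier to Kummer}. Annales Scientifiques de l'\'Ecole Normale Sup\'erieure 22 (1989), 345--375.

\bibitem{TO}
J. Tate \& F. Oort, \emph{Group schemes of prime order}. Annales Scientifiques de l'\'Ecole Normale Sup\'erieure 3 (1970), 1--21.

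\end{thebibliography}
\end{document}
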